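\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\Ma{M^{(\alpha)}_p(x)}
\newcommand\Mh{M^{(1/2)}_p(x)}
\newcommand\LL{\mathcal L}
\newcommand\EE{\mathbb E}
\newcommand\dd{\,\mathrm d}

\title{Intermediate prime factors: the local law at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P^{(\alpha)}(n)$ be the prime factor of $n$ in position $\lceil\alpha\Omega(n)\rceil$. We evaluate the number of $n\le x$ with $P^{(\alpha)}(n)=p$ for all primes $2\le p\le x$, uniformly for $\alpha$ in compact subsets of $(0,1)$. The error terms are effective for rational and irrational $\alpha$ alike. Earlier asymptotic formulae required $\log p\le(\log x)^{1-\epsilon}$. For the middle prime factor we also sharpen the known description of the phase transition at $\log p=(\log x)^{1/5}$, locate the point where the formula of McNew, Pollack and Singha Roy breaks down, and find a further transition at $\log x/\log p\asymp(\log\log\log x)^2$.
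\end{abstract}

\maketitle

\section{Introduction}

Write an integer $n>1$ as $p_1\cdots p_{\Omega(n)}$ with primes $p_1\le\dots\le p_{\Omega(n)}$. For $0<\alpha<1$, its $\alpha$-positioned prime factor is $P^{(\alpha)}(n)\coloneqq p_{\lceil\alpha\Omega(n)\rceil}$, and $\alpha=\frac12$ gives the middle prime factor. Work on such factors began with De Koninck and Luca \cite{DL}. The Gaussian limit law of $\log_2P^{(\alpha)}(n)$ is due to De Koninck, Doyon and Ouellet \cite{DDO}. Our subject is the local law
\[\Ma\coloneqq\#\{n\le x:P^{(\alpha)}(n)=p\}.\]

Let $\log p=(\log x)^\beta$. McNew, Pollack and Singha Roy \cite{MPS} proved that for $\frac15+\epsilon<\beta<1-\epsilon$,
\begin{equation}\label{eq:MPS}
\Mh\sim\frac{C_\beta\,x}{p(\log x)^{1-2\sqrt{\beta(1-\beta)}}\sqrt{\log_2x}},\qquad C_\beta=\frac{(1+1/z_0)\,\eta(1/z_0)\,e^{-\gamma z_0}}{2\sqrt\pi\,(\beta(1-\beta))^{1/4}\,\Gamma(z_0)},
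\end{equation}
where $z_0=\sqrt{\beta/(1-\beta)}$ and $\eta(\zeta)\coloneqq e^{\gamma\zeta}\prod_q(1-1/q)^\zeta(1-\zeta/q)^{-1}$. They obtained a different formula for $\beta<\frac15-\epsilon$ and $p\to\infty$, and analogues for each fixed $\alpha$. For a general irrational $\alpha$ these come without an error term. They left open the neighborhood of the transition point and the range $\beta\to1$, singling out the latter as the harder problem.

Rotg\'e \cite{R2} settled the first problem for $\alpha=\frac12$, and noted that his method adapts to other $\alpha$. His theorem covers $\epsilon\le\beta\le1-\epsilon$. Its relative error is $O(1/\log_2x)$ when $\beta$ stays away from $\frac15$, and grows to $O((\log_2x)^{-1/5})$ near that point. Very small primes were treated by Doyon and Ouellet \cite{DO} and by Rotg\'e \cite{R4}, in connection with the sum of $1/P^{(1/2)}(n)$.

The range $\beta\to1$ does not appear to have been treated. There one has to count $p$-rough numbers whose number of prime factors is far larger than $\log(\log x/\log p)$, and Alladi's estimates \cite{Al} no longer apply. In this paper we remove the restrictions on $p$.

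\section{Results}

Throughout, $p$ and $q$ are primes, and
\[u\coloneqq\frac{\log x}{\log p},\quad v\coloneqq u-1,\quad L\coloneqq\max\{1,\log_2p\},\quad\ell\coloneqq\log_2x-L,\quad\beta\coloneqq\frac L{\log_2x},\quad\theta\coloneqq\frac\alpha{1-\alpha}.\]
For $p\ge17$ we have $\ell=\log u$, and $\beta$ is as in the introduction. Let $\varphi_S(y)\coloneqq(2\pi S)^{-1/2}e^{-y^2/2S}$, and let $\Phi$ be the standard normal distribution function. Small primes require the products
\[G(\zeta)\coloneqq e^{-L\zeta}\prod_{2<q\le p}\Big(1-\frac\zeta q\Big)^{-1},\qquad g(\zeta)\coloneqq\frac{e^{L\zeta}}{\Gamma(\zeta)}\prod_{q<p}\Big(1-\frac1q\Big)^\zeta\prod_{q\ge p}\Big(1-\frac1q\Big)^\zeta\Big(1-\frac\zeta q\Big)^{-1},\]
which tend to $(1-\zeta/2)\eta(\zeta)$ and $e^{-\gamma\zeta}/\Gamma(\zeta)$ as $p\to\infty$. Large primes require the functions
\[E(s)\coloneqq\int_1^\infty\frac{e^{-st}}t\dd t,\qquad\Lambda(s)\coloneqq(1+s)e^sE(s),\qquad\Gamma^*(t)\coloneqq\frac{\Gamma(t)}{\sqrt{2\pi}\,t^{t-1/2}e^{-t}}.\]
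Finally, let $f_1(t)=1/t$ for $t\ge1$ and $f_1(t)=0$ for $t<1$. Let $f_m\coloneqq f_1^{*m}/m!$, where $*$ is convolution on $\mathbb R$. We begin with the middle prime factor.

\begin{theorem}\label{thm:mid}
Fix $\epsilon\in(0,\frac12)$. The following hold uniformly for large $x$.

\emph{(i)} Let $\beta\le1-\epsilon$. Put $H(\zeta)=(1+\zeta)G(\zeta)g(1/\zeta)$ and $r=\min\{\frac52,\sqrt{\ell/L}\}$. Then
\begin{multline*}
\Mh=\Big(1+O\Big(\frac1{\log_2x}\Big)\Big)\frac x{p\log x}\bigg\{H(2)e^{2L+\ell/2}\,\Phi\big(\sqrt\ell-2\sqrt L\big)\\+\frac{H(r)-\sqrt{r/2}\,H(2)}{1-r/2}\cdot\frac{e^{2\sqrt{L\ell}}}{2\sqrt\pi\,(L\ell)^{1/4}}\bigg\},
\end{multline*}
the quotient being defined by continuity at $r=2$.

\emph{(ii)} Let $\beta\ge\frac12$ and $u\ge(\log_3x)^{7/4}$. Let $\sigma>0$ be the unique solution of $(v\sigma e^\sigma)^2E(\sigma)=L$. Put $z=v\sigma e^\sigma$, $\mu=zE(\sigma)$, $\Lambda=\Lambda(\sigma)$ and $W=\mu(\Lambda-1)/(2\Lambda-1)$. Then $\mu\gg\min\{u,\sqrt{\log_2x}\}$ and
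\[\Mh=\Big(1+O\Big(\frac1{\sqrt\mu}+\frac{(\log_3x)^3}{\mu^2}\Big)\Big)\frac x{p\log(x/p)}\cdot\frac{(1+1/z)\,\eta(1/z)\,e^{\sigma v+2\mu}}{2\pi\,\Gamma^*(z)\sqrt{2\Lambda-1}}\,\Theta,\]
where $\Theta=1+2\sum_{n\ge1}e^{-2\pi^2n^2W}\cos(2\pi n\mu)$.

\emph{(iii)} Let $\frac52\le u\le\sqrt{\log_2x}$. Then
\[\Mh=\Big(1+O\Big(\frac{u\log_3x}{\log_2x}\Big)\Big)\frac x{p\log p}\sum_{1\le m<v}f_m(v)\frac{L^m}{m!}.\]
\end{theorem}

Part (i) includes $p=2$, and keeps the error $O(1/\log_2x)$ through the transition at $\beta=\frac15$. In part (ii), if $u\le(\log_3x)^{10}$, then $\sigma\sim\log_3x$, $\mu\sim u$ and $W\sim u/(\log_3x)^2$. So $\Theta\to1$ when $u/(\log_3x)^2\to\infty$, while $\Theta$ oscillates with $\mu$ when $u\ll(\log_3x)^2$.

For general $\alpha$, put $J(m)\coloneqq\lceil\theta(m+1)\rceil-1$.

\begin{theorem}\label{thm:alpha}
Fix $\epsilon\in(0,\frac12)$. The following hold for large $x$, uniformly in $p$ and in $\alpha\in[\epsilon,1-\epsilon]$.

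\emph{(i)} Let $\beta\le1-\epsilon$. Put $w=\min\{2,(\theta\ell/L)^{1-\alpha}\}$, $z=w^{-\theta}$, $\kappa=\log(2/w)$, and
\[\Psi_S(y)=\frac\kappa{1-e^{-\kappa}}\,e^{\kappa^2S/2-\kappa y}\,\Phi\Big(\frac{y-\kappa S}{\sqrt S}\Big),\]
where the first factor is $1$ if $\kappa=0$. Then
\[\Ma=\Big(1+O\Big(\frac1{\sqrt{\log_2x}}\Big)\Big)\frac{\rho\,w\,G(w)g(z)}{1-\alpha}\,\Psi_{wL+\theta^2z\ell}(\theta z\ell-wL)\,\frac{x\,e^{wL+z\ell}}{p\log x}.\]
Here
\[\rho=\frac{\sum_{k\in\mathbb Z}(z/w)^{\{(1-\alpha)k\}}\varpi(k)}{\int_{\mathbb R}\varpi(t)\dd t}\asymp1,\qquad\varpi(t)=\varphi_{z\ell}\big((1-\alpha)t-z\ell\big)\Psi_{wL}(\alpha t-wL).\]
For a reduced fraction $n/d$ we have
\begin{equation}\label{eq:rho}
\rho=\begin{cases}\frac1d\sum_{i=0}^{d-1}(z/w)^{i/d}+O\big(d/\sqrt{\log_2x}\big)&\text{if }\alpha=n/d,\\[3pt]\int_0^1(z/w)^t\dd t+O\big(1/d+d/\sqrt{\log_2x}\big)&\text{if }|\alpha-n/d|\le d^{-2}.\end{cases}
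\end{equation}

\emph{(ii)} Let $\beta\ge\alpha$ and $u\ge(\log_3x)^4$. Let $\sigma>0$ be the unique solution of
\begin{equation}\label{eq:saddle}
v\sigma e^\sigma(\theta E(\sigma))^\alpha=L^\alpha.
\end{equation}
Put $z=v\sigma e^\sigma$, $w=z^{-1/\theta}$, $\mu=zE(\sigma)$, $\Lambda=\Lambda(\sigma)$ and $W=(1-\alpha)\mu(\Lambda-1)/(\Lambda-\alpha)$. Then $\mu\gg\min\{u,(\log_2x)^\alpha\}$ and
\[\Ma=\Big(1+O\Big(\frac{(\log_3x)^{3/2}}{\sqrt\mu}+\frac1{(\log_2x)^{1-\alpha}}\Big)\Big)\frac x{p\log(x/p)}\cdot\frac{\rho^*\,w\,\eta(w)\,e^{\sigma v+\mu/(1-\alpha)}}{2\pi\,\Gamma^*(z)\sqrt{\alpha(\Lambda-\alpha)}},\]
where $\rho^*=(1-\alpha)\sum_{k\in\mathbb Z}(z/w)^{\{(1-\alpha)k\}}\varphi_W(\lfloor(1-\alpha)k\rfloor-\mu)$.

\emph{(iii)} Let $\frac52\le u\le\sqrt{\log_2x}$. Then
\[\Ma=\Big(1+O\Big(\frac{u\log_3x}{\log_2x}\Big)\Big)\frac x{p\log p}\sum_{1\le m<v}f_m(v)\frac{L^{J(m)}}{J(m)!}.\]
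\end{theorem}

In each theorem the three ranges cover all primes $p\le x^{2/5}$. The remaining primes are easier.

\begin{theorem}\label{thm:top}
Fix $\epsilon\in(0,\frac12)$, let $\alpha\in[\epsilon,1-\epsilon]$, and put $J=J(0)$ and $t=x/p^2$. If $\sqrt x<p\le x$, then $\Ma=\#\{A\le x/p:\Omega(A)\le J\}$. Suppose that $x^{2/5}<p\le\sqrt x$ and $x$ is large. If $J=0$ and $t<2$, then $\Ma=\pi(x/p)-\pi(p)+2$. Otherwise
\[\Ma=\Big(1+O\Big(\frac1{\sqrt{\log_2x}}\Big)\Big)\frac x{p\log(x/p)}\bigg(\Sigma_0+\sum_{\substack{A\le t\\J\le\Omega(A)\le J(1)}}\Big(\frac1A-\frac1t\Big)\bigg),\]
where $\Sigma_0$ equals $0$, $1/t$ or $L^{J-1}/(J-1)!$ according as $J=0$, $J=1$ or $J\ge2$.
\end{theorem}

As an application, we find how far \eqref{eq:MPS} can be extended.

\begin{corollary}\label{cor:range}
Let $\beta\ge\frac12$, and write $1-\beta=R(\log_3x)^{4/3}(\log_2x)^{-2/3}$. Suppose that $R$ stays bounded away from $0$ as $x\to\infty$. Then the ratio of the left side of \eqref{eq:MPS} to the right side is $\exp(-R^{-3/2}/36)+o(1)$. In particular, \eqref{eq:MPS} holds if $R\to\infty$ and fails if $R\asymp1$.
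\end{corollary}

We start from the factorization used in \cite{MPS}. The new ingredient for large $p$ is a uniform estimate for $f_m$ (Theorem \ref{thm:f}), followed by Laplace's method in $m$. The use of two saddle points with a Gamma correction is modeled on the work of Hildebrand and Tenenbaum \cite{HT} on integers with many prime factors. Gaussian transitions caused by the prime $2$ go back to Balazard, Delange and Nicolas \cite{BDN}, and in the present problem to \cite{R2}.

\subsection*{Notation and conventions}
We write $\log_k$ for the $k$-fold iterated logarithm, and $\LL\coloneqq\log_2x$, $X\coloneqq x/p$. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$ and $P^-(1)=\infty$. The coefficient of $\zeta^n$ in $F$ is $[\zeta^n]F$. Implied constants and the positive constants $c,C$ may depend on parameters declared fixed, but never on $p$ or $\alpha$.

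\section{Technical Preparation}

An integer counted by $\Ma$ with $\Omega(n)=k$ is uniquely of the form $ApB$, where $P^+(A)\le p\le P^-(B)$,
\[\Omega(A)=j_k\coloneqq\lceil\alpha k\rceil-1,\qquad\Omega(B)=m_k\coloneqq\lfloor(1-\alpha)k\rfloor.\]
As $k\ge1$ varies, $(j_k,m_k)$ runs once through
\[\mathcal S\coloneqq\{(j,m)\in\mathbb Z_{\ge0}^2:-1\le j-\theta m<\theta\}.\]
The largest $j$ belonging to a given $m$ is $J(m)$. Let $M(j,m)$ count the pairs $A,B$ with $AB\le X$, $P^+(A)\le p\le P^-(B)$, $\Omega(A)=j$ and $\Omega(B)=m$. Then
\begin{equation}\label{eq:strip}
\Ma=\sum_{(j,m)\in\mathcal S}M(j,m).
\end{equation}
Since $j_k-\theta m_k=\{(1-\alpha)k\}/(1-\alpha)-1$, we also have
\begin{equation}\label{eq:frac}
w^{\theta m_k-j_k}=w\,(z/w)^{\{(1-\alpha)k\}}\qquad\text{whenever }z=w^{-\theta}.
\end{equation}

Let $a_j$ be the sum of $1/A$ over $P^+(A)\le p$, $\Omega(A)=j$. Thus $\sum_ja_j\zeta^j=G(\zeta)e^{L\zeta}/(1-\zeta/2)$. Lichtman \cite[Theorem 4.1]{Li} showed that for large $p$,
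\begin{equation}\label{eq:Li}
a_j=\eta\Big(\frac jL\Big)\frac{L^j}{j!}\Big(1+O\Big(\frac j{L^2}\Big)\Big)\qquad(j\le\tfrac32L).
\end{equation}
By Mertens' theorem, $G$ is bounded on $|\zeta|\le2.9$ and $g$ is bounded on $|\zeta|\le\min\{R,p-\frac12\}$ for any fixed $R$, uniformly in $p$. Both are $\asymp1$ at positive real points $\zeta\gg1$ of these discs.

\begin{lemma}\label{lem:coef}
Let $r\asymp1$ and $\lambda\ge1$, and let $F\ll1$ be holomorphic on $|\zeta|\le r+\frac14$. For all $n\in\mathbb Z$,
\[r^ne^{-r\lambda}[\zeta^n]F(\zeta)e^{\lambda\zeta}=F(r)\varphi_{r\lambda}(n-r\lambda)+O\Big(\frac1{\lambda+(n-r\lambda)^2}\Big).\]
An $O(1)$ shift of the argument of $\varphi_{r\lambda}$ is absorbed by the error term.
\end{lemma}

\begin{proof}
Fix a smooth $\psi$, supported in $[-4,4]$ and equal to $1$ on $[-1,1]$, whose translates by $2\pi\mathbb Z$ sum to $1$. By Cauchy's formula, the error is $\frac1{2\pi}\int_{\mathbb R}\Delta(t)e^{-i(n-r\lambda)t}\dd t$, where
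\[\Delta(t)=\psi(t)F(re^{it})e^{r\lambda(e^{it}-1-it)}-F(r)e^{-r\lambda t^2/2}.\]
Taylor's formula gives $\Delta\ll\lambda^{-1/2}e^{-c\lambda t^2}$ and $\Delta''\ll\lambda^{1/2}e^{-c\lambda t^2}$. The first bound shows that the error is $O(1/\lambda)$. The second, after two integrations by parts, shows that it is $O((n-r\lambda)^{-2})$. The last assertion holds because $\varphi_{r\lambda}'(y)\ll1/(\lambda+y^2)$.
\end{proof}

\begin{lemma}\label{lem:SD}
Fix $R$, and let $\beta\le1-\epsilon$. For $|\xi|\le2-1/\LL$ and $|\zeta|\le\min\{R,p-\frac12\}$,
\[\sum_{j,m}M(j,m)\xi^j\zeta^m=\frac X{\log x}\bigg\{\frac{G(\xi)e^{L\xi}}{1-\xi/2}\,g(\zeta)e^{\ell\zeta}+O\Big(\frac{\LL^2}ue^{L|\xi|+\ell|\zeta|}\Big)\bigg\}.\]
\end{lemma}

\begin{proof}
The left side is $\sum_{dn\le X}\nu(d)\tau_\zeta(n)$, where $\tau_\zeta$ is the generalized divisor function and
\[U(s)\coloneqq\sum_d\frac{\nu(d)}{d^s}=\prod_{q\le p}(1-\xi q^{-s})^{-1}\prod_{q<p}(1-q^{-s})^\zeta\prod_{q\ge p}(1-q^{-s})^\zeta(1-\zeta q^{-s})^{-1}.\]
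Let $\delta=c/(\LL\log p)$ with $c$ small. By Mertens' theorem, $U(s)\ll\LL e^{L\Re(\xi-\zeta)}$ for $|s-1|\le\delta$, and $\sum_d|\nu(d)|d^{\delta-1}\ll(\log x)^C$. Hence for each fixed $i\ge0$,
\begin{equation}\label{eq:nu}
\sum_d\frac{\nu(d)(\log d)^i}d\ll\LL e^{L\Re(\xi-\zeta)}\delta^{-i},\qquad\sum_d\frac{|\nu(d)|(\log d)^i}d\ll(\log x)^C\delta^{-i},
\end{equation}
with $C$ independent of $i$. As $u\ge(\log x)^\epsilon$, the factor $X^{-\delta/2}$ is smaller than every power of $1/\log x$. So the terms $d>\sqrt X$ are negligible in all these sums.

For fixed $I$ and $y\ge3$, the Selberg--Delange theorem \cite[Chapter II.5]{Te} states that
\[\sum_{n\le y}\tau_\zeta(n)=y\sum_{i\le I}c_i(\zeta)(\log y)^{\zeta-1-i}+O\big(y(\log y)^{\Re\zeta-I-2}\big),\]
with $c_i(\zeta)\ll1$ and $c_0(\zeta)=1/\Gamma(\zeta)$. Take $y=X/d$, expand in powers of $\log d/\log X$ to order $I$, and use \eqref{eq:nu}. Our sum becomes
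\[X(\log X)^{\zeta-1}\Big\{\frac{U(1)}{\Gamma(\zeta)}+O\Big(\frac{\LL^2}ue^{L\Re(\xi-\zeta)}+(\log x)^C\Big(\frac\LL u\Big)^{I+1}\Big)\Big\}.\]
Choose $I$ large and use $\log X=(1-1/u)\log x$.
\end{proof}

\section{Rough numbers with many prime factors}

The Laplace transform of $f_m$ is $E(s)^m/m!$. So the transform of $tf_m(t)$ is
\begin{equation}\label{eq:lap}
\frac{e^{-s}}s\cdot\frac{E(s)^{m-1}}{(m-1)!}.
\end{equation}
Put $h(s)\coloneqq se^sE(s)=\int_0^\infty se^{-y}(s+y)^{-1}\dd y$. This function increases from $0$ to $1$ on $(0,\infty)$. Jensen's inequality gives
\begin{equation}\label{eq:h}
h(s)\ge\frac s{1+s},\qquad1-h(s)\ge\frac1{2+s}.
\end{equation}

\begin{lemma}\label{lem:elem}
Let $m\ge1$. The function $f_m$ vanishes for $t<m$, and $tf_m(t)$ is nondecreasing. On $t>m$, the function $m!(m-1)!f_m(t)/(t-m)^{m-1}$ is decreasing and lies between $e^{m-t}$ and $1$. For all $s,t>0$,
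\begin{equation}\label{eq:rankin}
f_m(t)\le(s+1/t)\,e^{st}E(s)^m/m!.
\end{equation}
\end{lemma}

\begin{proof}
For $m\ge2$, \eqref{eq:lap} gives $tf_m(t)=\int_0^{t-1}f_{m-1}$. This proves the first statement, which is clear for $m=1$. The function in the second statement is the mean of $\prod_{i\le m}(1+(t-m)y_i)^{-1}$ over the simplex $y_i\ge0$, $\sum y_i=1$. Finally,
\[\frac{E(s)^m}{m!}\ge tf_m(t)\int_t^\infty\frac{e^{-sy}}y\dd y=tf_m(t)E(st)\ge\frac{tf_m(t)e^{-st}}{1+st}.\qedhere\]
\end{proof}

Let $K\coloneqq\log E$. For $s>0$, let $T$ be a random variable with density $e^{-st}/(tE(s))$ on $[1,\infty)$, and let $Z=s(T-1)$. Direct integration gives
\begin{equation}\label{eq:K}
-K'=\EE T=\frac1h,\qquad K''=\operatorname{Var}T=\frac{\Lambda-1}{h^2},\qquad h=\frac{s\Lambda}{1+s}.
\end{equation}
Note that $1<\Lambda(s)\asymp\log(e+1/s)$.

\begin{lemma}\label{lem:mom}
Uniformly for $s>0$, we have $\EE Z^i\ll1/\Lambda$ for $1\le i\le4$, as well as $s^2K''\asymp1/\Lambda$ and $s^3K'''\ll1/\Lambda$. The function $\phi(\tau)=\EE e^{i\tau Z}$ satisfies $|\phi(\tau)|\le(1+\tau^2)^{-c/\Lambda}$.
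\end{lemma}

\begin{proof}
The density of $Z$ is $\Lambda^{-1}e^{-y}(1+s)/(y+s)$, and $(1+s)/(y+s)$ lies between $1$ and $1/y$. This gives the upper bounds. The density is $\gg1/\Lambda$ on $[1,2]$, so $s^2K''=\operatorname{Var}Z\gg1/\Lambda$.

Comparing densities shows that $Z$ has the law of $\mathbf e/T$, with $\mathbf e$ an independent standard exponential variable. Hence $|\phi(\tau)|\le\phi_1(\tau)\coloneqq\EE(1+\tau^2/T^2)^{-1/2}$. The function $\phi_1$ decreases in $|\tau|$, and
\[1-\phi_1(\tau)=\frac{1+s}\Lambda\int_1^\infty e^{-s(t-1)}\Big(\frac1t-\frac1{\sqrt{t^2+\tau^2}}\Big)\dd t.\]
For $|\tau|\le2$, the range $t\le2$ shows that this is $\gg\tau^2/\Lambda$. For $2\le|\tau|\le(2+2/s)^2$ it is $\gg(\log|\tau|)/\Lambda$: use monotonicity if $s\ge1$, and the range $t\le|\tau|^{1/2}$ if $s<1$. For larger $|\tau|$, \eqref{eq:h} gives $\phi_1(\tau)\le\EE T/|\tau|\le|\tau|^{-1/2}$.
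\end{proof}

\begin{theorem}\label{thm:f}
Fix $c_0>0$. Let $m$ be large, let $v>m$, and define $s$ by $h(s)=m/v$. If $m\ge c_0\Lambda(s)$, then
\[f_m(v)=\frac{E(s)^me^{sv}}{m!\,\sqrt{2\pi mK''(s)}\;\Gamma^*(m/E(s))}\Big(1+O\Big(\frac1{\sqrt m}\Big)\Big).\]
\end{theorem}

\begin{proof}
Write $E=E(s)$, $N=m/\Lambda$, $V=ms^2K''\asymp N$ and $y=m/E\ge N$. Invert \eqref{eq:lap} along the line $s(1-i\tau)$. Since $me^{-s}/(vE)=s$, we obtain
\[f_m(v)=\frac{E^me^{sv}}{m!}\,sI,\qquad I=\frac1{2\pi}\int_{\mathbb R}\frac{\phi(\tau)^{m-1}e^{-i\tau s(v-m)}}{1-i\tau}\dd\tau.\]
The integrand is $\ll(1+\tau^2)^{-1/2-cN}$ by Lemma \ref{lem:mom}, and $s(v-m)=m\EE Z$. We must show that $I=(1+O(m^{-1/2}))/(\sqrt{2\pi V}\,\Gamma^*(y))$.

Suppose first that $\Lambda\le\sqrt m$, so that $N\ge\sqrt m$. The range $|\tau|>N^{-1/3}$ contributes $O(N^{-2})$. In the remaining range, the logarithm of the integrand is
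\[-V\tau^2/2+i(c_1\tau+c_3N\tau^3)+O(\tau^2+N\tau^4),\]
with bounded real $c_1,c_3$. The odd terms integrate to zero, so $I=(1+O(1/N))/\sqrt{2\pi V}$. As $\Gamma^*(y)=1+O(1/N)$, this suffices.

Now suppose that $\Lambda>\sqrt m$. Then $s\le e^{-c\sqrt m}$, $E=\Lambda(1+O(s))$, and $s(v-1)=y+O(ms)$. Put $\lambda=\log(1-i\tau)$ and $\phi_2=E(s(1-i\tau))/E=e^{is\tau}\phi$. The integrand is $\phi_2^{m-1}e^{-i\tau s(v-1)}/(1-i\tau)$. We claim that
\[\phi_2=e^{-\lambda/E}+O(|\lambda|^2E^{-2}+s^{1/2}),\qquad e^{-i\tau s(v-1)}=e^{-i\tau y}+O(|\lambda|^2E^{-2}+ms^{1/2}).\]
For $|\tau|\le s^{-1/2}$ this follows from the expansion $E(\zeta)=-\log\zeta-\gamma+O(|\zeta|)$ near $0$. For larger $|\tau|$ it is trivial, since then $|\lambda|\gg E$. Both $\phi_2$ and $e^{-\lambda/E}$ have modulus at most $(1+\tau^2)^{-c/E}$. So the integrand differs from $(1-i\tau)^{-y-1}e^{-i\tau y}$ by
\[\ll\big(y|\lambda|^2/E+|\lambda|/E+ms^{1/2}\big)(1+\tau^2)^{-1/2-cy}.\]
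As $y\ge c_0$, the integral of this bound is $O((my)^{-1/2})$. Fourier inversion for the Gamma density gives
\[\frac1{2\pi}\int_{\mathbb R}\frac{e^{-i\tau y}}{(1-i\tau)^{y+1}}\dd\tau=\frac{y^ye^{-y}}{\Gamma(y+1)}=\frac1{\sqrt{2\pi y}\,\Gamma^*(y)}.\]
Finally, $V=y(1+O(1/E))$ by \eqref{eq:K}.
\end{proof}

We now connect $f_m$ with the counting problem.

\begin{proposition}\label{prop:model}
Let $\beta\ge\epsilon$ and $u\ge\frac52$. There are numbers $0\le f_{j,m}\ll f_m(v)$ such that
\[\Ma=\Big(1+O\Big(\frac1L\Big)\Big)\frac X{\log p}\sum_{\substack{(j,m)\in\mathcal S\\1\le m<v}}a_jf_{j,m}.\]
For $j\le\frac32L$ they satisfy
\begin{equation}\label{eq:fjm}
f_{j,m}=f_m(v)\Big(1+O\Big(\frac1L+\frac mL\log\frac v{v-m}\Big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $m\ge1$ and $Y\le X$, and consider the $B\le Y$ with $P^-(B)\ge p$ and $\Omega(B)=m$. Only $O(Y/p)$ of them fail to be squarefree. Up to this error, their number is $1/m!$ times the number of ordered $m$-tuples of primes $\ge p$ with product at most $Y$. Replace the counting measure on the primes by $\mathrm dt/\log t$, one variable at a time. By the prime number theorem, the total error is
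\[\ll Ye^{-c\sqrt{\log p}}\,\frac{(\log u+O(1))^{m-1}}{(m-1)!}\ll Yue^{-c\sqrt{\log p}}.\]
After decreasing $c$, the number of $B$ is therefore $\int_0^{\log Y/\log p}p^tf_m(t)\dd t+O(Ye^{-c\sqrt{\log p}})$.

Choose $A$ at random, subject to $P^+(A)\le p$ and $\Omega(A)=j$, with probability $1/(Aa_j)$. Let $\mathbf e$ be an independent standard exponential variable. Put
\[\Delta=(\log A+\mathbf e)/\log p,\qquad f_{j,m}=\EE f_m(v-\Delta),\]
so that $f_{j,m}=0$ for $m\ge v$. Taking $Y=X/A$ and summing over $A$ gives
\begin{equation}\label{eq:Mjm}
M(j,m)=\frac X{\log p}\,a_jf_{j,m}+O\big(Xa_je^{-c\sqrt{\log p}}\big).
\end{equation}
For $m<v$, put $s=m/(v-m)$. The two monotonicity statements in Lemma \ref{lem:elem} give
\[1-\min\{1,s\Delta\}\le\frac{f_m(v-\Delta)}{f_m(v)}\le1+\frac\Delta m.\]
Since $\EE\Delta\le j+2\ll m$, we get $f_{j,m}\ll f_m(v)$.

Next, $ja_j\ge a_{j-1}\sum_{q\le p}1/q\ge La_{j-1}$. Hence $q^i\mid A$ has probability $q^{-i}a_{j-i}/a_j\le(j/(qL))^i$. If $j\le\frac32L$, the expected exponent of $q$ in $A$ is thus $O(j/(qL))$. It follows that $\EE\Delta\ll m/L$. By subadditivity and Mertens' estimates,
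\[\EE\min\{1,s\Delta\}\ll\min\Big\{1,\frac s{\log p}\Big\}+\frac jL\sum_{q\le p}\frac1q\min\Big\{1,\frac{s\log q}{\log p}\Big\}\ll\frac mL\log(1+s).\]
This proves \eqref{eq:fjm}.

By \eqref{eq:Li} and \eqref{eq:fjm}, the pair $(J(1),1)$ alone contributes $\gg XL^{J(1)}/\log x$. The errors in \eqref{eq:Mjm} sum to $O(Xe^{-c\sqrt{\log p}}\log p)$, which is negligible. The pairs with $m=0$ have $j\le J(0)\le J(1)$. By Landau's estimate for integers with $j$ prime factors, they contribute $O(XL^{J(1)-1}/\log x)$.
\end{proof}

\section{Proof of Theorems \ref{thm:mid}(i) and \ref{thm:alpha}(i)}

Here $\beta\le1-\epsilon$, so $\ell\asymp\LL$ and $w\asymp z\asymp1$. Moreover $z\le1$ unless $\beta>\alpha$, in which case $p$ is large. Let $b_m=[\zeta^m]g(\zeta)e^{\ell\zeta}$. Apply Cauchy's inequality to the error in Lemma \ref{lem:SD}, with radii $w'=w(1-1/\LL)$ and $z'=(w')^{-\theta}(1+1/\LL)$. The sum of $(w')^{-j}(z')^{-m}$ over $\mathcal S$ is $O(\LL)$, so \eqref{eq:strip} gives
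\begin{equation}\label{eq:ab}
\Ma=\frac X{\log x}\Big\{\sum_{k\ge1}a_{j_k}b_{m_k}+O\big(e^{wL+z\ell}(\log x)^{-\epsilon/2}\big)\Big\}.
\end{equation}

\subsection{The $\alpha$-positioned prime factor}
Put $S=wL+\theta^2z\ell\asymp\LL$, $D=\theta z\ell-wL$ and $\Xi=1/(1+\kappa\sqrt\LL)$. Then $D\ge0$, and $\kappa>0$ forces $D=0$ and $L\asymp\LL$. For any $V>0$,
\begin{equation}\label{eq:Psi}
\Psi_V(y)=\frac\kappa{1-e^{-\kappa}}\int_0^\infty e^{-\kappa t}\varphi_V(y-t)\dd t.
\end{equation}
Hence $\Psi_{wL}(y)\ll\Xi$ for all $y$. Convolving the Gaussians, we find
\begin{equation}\label{eq:intw}
\int_{\mathbb R}\varpi(t)\dd t=\frac{\Psi_S(D)}{1-\alpha}\asymp\Xi,\qquad\max\varpi\ll\frac\Xi{\sqrt\LL}.
\end{equation}
Writing $y_k=(1-\alpha)k-z\ell$, Lemma \ref{lem:coef} gives
\begin{equation}\label{eq:b}
z^{m_k}e^{-z\ell}b_{m_k}=g(z)\varphi_{z\ell}(y_k)+O\big(1/(\ell+y_k^2)\big).
\end{equation}
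Define $e_k$ by
\begin{equation}\label{eq:a}
w^{j_k}e^{-wL}a_{j_k}=G(w)\Psi_{wL}(\alpha k-wL)+e_k.
\end{equation}
To bound $e_k$ we use the identity
\[w^ja_j=\sum_{t\ge0}e^{-\kappa t}w^{j-t}[\zeta^{j-t}]G(\zeta)e^{L\zeta}.\]

Let $c_1>0$ be sufficiently small. If $L\ge c_1\LL$, then Lemma \ref{lem:coef} and \eqref{eq:Psi} give
\[e_k\ll\sum_{t\ge0}\frac{e^{-\kappa t}}{L+(\alpha k-wL-t)^2}\ll\min\Big\{\frac1{\sqrt L},\frac1{\kappa L}\Big\}\ll\frac\Xi{\sqrt\LL}.\]
If $L<c_1\LL$, then $w=2$ and $\Xi=1$, and $e_k\ll1$ because $2^ja_j\le G(2)e^{2L}$. Cauchy's inequality on $|\zeta|=\frac52$ shows that $2^je^{-2L}a_j=G(2)+O(e^{L/2}(4/5)^j)$. Hence $e_k\ll1/\LL$ whenever $y_k\ge-z\ell/2$. Over the other $k$, the absolute values in \eqref{eq:b} sum to $O(1/\LL)$.

In either case, multiplying \eqref{eq:b} by \eqref{eq:a} and using \eqref{eq:frac} yields
\[\sum_{k\ge1}a_{j_k}b_{m_k}=wG(w)g(z)e^{wL+z\ell}\Big\{\sum_{k\in\mathbb Z}(z/w)^{\{(1-\alpha)k\}}\varpi(k)+O\Big(\frac\Xi{\sqrt\LL}\Big)\Big\};\]
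the terms $k\le0$ are negligible. The function $\varpi$ is log-concave by \eqref{eq:Psi}, so its superlevel sets are intervals. Thus $\sum_k\varpi(k)=\int\varpi+O(\max\varpi)$, and $\rho\asymp1$. The asymptotic formula now follows from \eqref{eq:ab} and \eqref{eq:intw}.

For \eqref{eq:rho}, sum $(z/w)^{\{(1-\alpha)k\}}$ over the integers in an interval of length $N$, in blocks of $d$. If $\alpha=n/d$, the result is $N$ times the claimed main term, plus $O(d)$. If $|\alpha-n/d|\le d^{-2}$, the points $(1-\alpha)k$ in a block lie, modulo $1$, within $1/d$ of the $d$ points of a translate of $\frac1d\mathbb Z/\mathbb Z$. The error is then $O(N/d+d)$. Integrate these estimates over the superlevel sets of $\varpi$ and use \eqref{eq:intw}. This proves Theorem \ref{thm:alpha}(i).

\subsection{The middle prime factor}
For $\alpha=\frac12$, the sum in \eqref{eq:ab} is
\[I=\sum_m(a_{m-1}+a_m)b_m=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{H(\zeta)}{1-\zeta/2}\,e^{L\zeta+\ell/\zeta}\,\frac{\mathrm d\zeta}\zeta.\]
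Put $\lambda=\sqrt{L\ell}$ and $\tau=\sqrt\ell-2\sqrt L$, so that $2\lambda+\tau^2/2=2L+\ell/2$. The previous subsection shows that the error in \eqref{eq:ab} is negligible, and that $I\gg e^{2\lambda}/\sqrt\LL$.

If $\sqrt{\ell/L}>\frac52$, we move the contour to $|\zeta|=\frac52$ and get $I=H(2)e^{2L+\ell/2}(1+O(e^{-\ell/50}))$. This agrees with the theorem, since $\tau\ge\sqrt\ell/5$.

Otherwise $r=\sqrt{\ell/L}\asymp1$, $\lambda\asymp\LL$, and $p$ is large. We separate the pole from the saddle point in the classical way (see \cite{vdW}). By continuity we may assume that $r\ne2$. Write
\[\frac{H(\zeta)}{1-\zeta/2}=\frac{H(2)}2\cdot\frac{1+\zeta/2}{1-\zeta/2}+H_1(\zeta),\]
where $H_1$ is holomorphic and bounded near $|\zeta|=r$. Move the contour to that circle. This adds $H(2)e^{2\lambda+\tau^2/2}$ if $r>2$. With $\zeta=re^{it}$ and $y=2\sin(t/2)$, the exponential becomes $e^{2\lambda-\lambda y^2}$.

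By Laplace's method, $H_1$ contributes $e^{2\lambda}(4\pi\lambda)^{-1/2}(H_1(r)+O(1/\lambda))$. In the other term only the real part survives, and it is a Poisson kernel. With $d=\sqrt{2/r}-\sqrt{r/2}=-\tau/\sqrt{2\lambda}$, this term contributes
\[\frac{H(2)e^{2\lambda}}{2\pi}\int_{-2}^2\bigg(\frac d{d^2+y^2}+\frac d{\sqrt{4-y^2}\,\big(\sqrt{4+d^2}+\sqrt{4-y^2}\big)}\bigg)e^{-\lambda y^2}\dd y.\]
We have
\[\frac1{2\pi}\int_{\mathbb R}\frac{d\,e^{-\lambda y^2}}{d^2+y^2}\dd y=\operatorname{sgn}(d)\,e^{\tau^2/2}\,\Phi(-|\tau|).\]
The second fraction is uniformly smooth near $y=0$, where it equals $\frac{1+r/2}{2(1-r/2)}-\frac1d$. Adding all the contributions gives
\[I=H(2)e^{2\lambda+\tau^2/2}\Phi(\tau)+\frac{e^{2\lambda}}{\sqrt{4\pi\lambda}}\Big(\frac{H(r)}{1-r/2}-\frac{H(2)}d+O\Big(\frac1\lambda\Big)\Big).\]
Since $1/d=\sqrt{r/2}/(1-r/2)$, this proves Theorem \ref{thm:mid}(i).

\section{Proof of Theorems \ref{thm:mid} and \ref{thm:alpha} for large primes}

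In this section $L\asymp\LL$, and Proposition \ref{prop:model} applies.

\subsection{Part (iii)}
Each $j$ that occurs is $O(u)$. So \eqref{eq:Li} gives
\[\sum_{j:(j,m)\in\mathcal S}a_j=\frac{L^{J(m)}}{J(m)!}\Big(1+O\Big(\frac uL\Big)\Big).\]
If $v-m\ge L^{-\theta-2}$, the relative error in \eqref{eq:fjm} is $O(u(\log L)/L)$. At most one $m<v$ fails this condition, and it is at least $2$. For that $m$, Lemma \ref{lem:elem} gives $f_m(v)\ll(v-m)f_{m-1}(v)$, while $J(m)-J(m-1)\le\theta+1$. Its term is therefore $O(1/L)$ times the preceding one, both in Proposition \ref{prop:model} and in the asserted formula. This proves part (iii) of both theorems, since $J(m)=m$ when $\alpha=\frac12$.

\subsection{Part (ii)}
We treat the two theorems together.

\medskip\noindent\emph{The saddle point.}
The left side of \eqref{eq:saddle} is $v\theta^\alpha(\sigma e^\sigma)^{1-\alpha}h(\sigma)^\alpha$, which increases from $0$ to $\infty$. So $\sigma$ exists and is unique, and
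\begin{equation}\label{eq:rel}
\mu=vh(\sigma),\qquad w=\theta\mu/L=(\theta E(\sigma)/L)^{1-\alpha}.
\end{equation}
We claim that $w\le1+o(1)$. Indeed, if $w>1$ then $E(\sigma)\gg\LL$, and so
\[E(\sigma)=\log(v/z)+O(1)\le\ell+O(\log E(\sigma)).\]
Since $\beta\ge\alpha$ means $\theta\ell\le L$, the claim follows. In particular $z\gg1$ and $\mu\ll L$.

If $\sigma\ge1$, then $\mu\asymp u$, $\Lambda\asymp1$ and $\sigma\ll\log L$. If $\sigma<1$, then $\mu\gg L^\alpha$ and $\Lambda\asymp E(\sigma)=\mu/z$. In both cases
\[\mu\gg\min\{u,L^\alpha\},\qquad\mu\gg\Lambda,\qquad\sigma v\gg1,\qquad w\gg1/L.\]
By \eqref{eq:K} and Lemma \ref{lem:mom}, $\Lambda-1\asymp\Lambda/(1+\sigma)^2$. Hence $W\asymp\mu/(1+\sigma)^2$.

For $0<t<v$, define $s=s(t)$ by $h(s)=t/v$, so that $s(\mu)=\sigma$. Let
\[F(t)=tK(s)+sv+t\log\frac et+\theta t\log\frac{eL}{\theta t}.\]
Differentiating $tK'(s)+v=0$ gives $s'=1/(th(s)K''(s))\asymp s(1+s)/t$. It follows that
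\[F'(t)=\log\frac{E(s)}t+\theta\log\frac L{\theta t},\qquad F''(t)=-\frac1t\Big(\frac{K'(s)^2}{K''(s)}+1+\theta\Big),\]
and $F(t)=sv+(1+\theta)t+tF'(t)$. By \eqref{eq:K} and \eqref{eq:rel},
\[F'(\mu)=0,\qquad F''(\mu)=-1/W,\qquad F(\mu)=\sigma v+\mu/(1-\alpha).\]

\medskip\noindent\emph{The central terms.}
Let $Q=\mu$ for Theorem \ref{thm:mid}, and $Q=L$ for Theorem \ref{thm:alpha}. Put $Y^2=C(\log Q+1/W)$ with $C$ large. The respective hypotheses on $u$ ensure that $Y^3=o(\sqrt\mu)$.

Let $t=\mu+y\sqrt W$ with $|y|\le Y$. Then $0<t<v$, because $v-\mu\gg\sqrt{\mu W}$ by \eqref{eq:h}. The derivative of $\log(1+1/s)$ with respect to $t$ is $O(1/t)$, so
\[s=\sigma\big(1+O(|y|/\sqrt\mu)\big).\]
Lemma \ref{lem:mom} gives $sK''/K'\ll1$ and $sK'''/K''\ll1$. Thus each of $t$, $K'(s)$, $K''(s)$ and $F''(t)$ equals its value at $\mu$ times $1+O(|y|/\sqrt\mu)$. Consequently
\begin{equation}\label{eq:F}
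F(t)=F(\mu)-\frac{y^2}2+O\Big(\frac{|y|^3}{\sqrt\mu}\Big),\qquad F'(t)=-(1+o(1))\frac y{\sqrt W}.
\end{equation}
We also have $\Gamma^*(vse^s)=\Gamma^*(z)(1+O((1+|y|)/\sqrt\mu))$. For $\sigma\le1$ this follows from the estimate for $s$, and for $\sigma>1$ both arguments are $\gg\mu$.

Now let $t=m$ be an integer, and let $(j,m)\in\mathcal S$. Then $j\le\frac32L$. By \eqref{eq:h} and \eqref{eq:rel}, the relative error in \eqref{eq:fjm} is
\[\ll L^{-1}+w\,h(\sigma)\log(2+\sigma)\ll L^{\alpha-1},\]
because $E(\sigma)^{1-\alpha}h(\sigma)\log(2+\sigma)$ is bounded on $(0,\infty)$. Theorem \ref{thm:f}, Stirling's formula, \eqref{eq:Li} and \eqref{eq:F} now give
\begin{equation}\label{eq:term}
a_jf_{j,m}=\frac{\eta(w)\,w^{\theta m-j}\,e^{F(\mu)-y^2/2}}{(2\pi\mu)^{3/2}\sqrt{\theta K''(\sigma)}\;\Gamma^*(z)}\Big(1+O\Big(\frac{1+|y|^3}{\sqrt\mu}+L^{\alpha-1}\Big)\Big).
\end{equation}

\medskip\noindent\emph{The tails.}
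Let $\omega_m$ be the sum of $w^{\theta m-j}$ over the integers $j$ with $-1\le j-\theta m<\theta$. In general $w^{1-\theta}\ll\omega_m\ll w^{-\theta}$, and for $\alpha=\frac12$ we have $\omega_m=1+w$. So any two of these weights have ratio $O(Q)$.

Let $t=\mu\pm Y\sqrt W$ and $s=s(t)$, and put $w_1=\theta t/L\sim w$ and $z_1=t/E(s)$. For all $j$ and $m\ge1$, Rankin's method and \eqref{eq:rankin} give
\[a_j\ll w_1^{-j}e^{\theta t},\qquad f_m(v)\ll\sigma e^{sv}z_1^{-m}e^t.\]
Since $w_1^{-\theta}z_1^{-1}=e^{F'(t)}$, we deduce that
\[\sum_{j:(j,m)\in\mathcal S}a_jf_{j,m}\ll\sigma\,\omega_m\exp\big(F(t)+(m-t)F'(t)\big).\]
Use this for the $m$ beyond $t$, on each side. By \eqref{eq:F}, the terms with $|y|>Y$ contribute
\[\ll\sigma\sqrt\mu\,e^{F(\mu)-Y^2/3}\max_m\omega_m.\]
The integer nearest to $\mu$ has $y^2\le1/(4W)$, and $K''(\sigma)\ll\sigma^{-2}$. Comparing with \eqref{eq:term} at that integer, the tails have relative size $O(Q^3e^{1/(8W)-Y^2/3})=O(1/Q)$. The same bound lets us extend the sum of the main terms in \eqref{eq:term} to all $m\in\mathbb Z$.

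\medskip\noindent\emph{Conclusion.}
By \eqref{eq:K} and $\mu=vh(\sigma)$,
\[\frac{\sqrt W}{\mu^{3/2}\sqrt{\theta K''(\sigma)}}=\frac{1-\alpha}{v\sqrt{\alpha(\Lambda-\alpha)}}.\]
Proposition \ref{prop:model} therefore yields the main term
\[\frac X{\log X}\cdot\frac{(1-\alpha)\,\eta(w)\,e^{\sigma v+\mu/(1-\alpha)}}{2\pi\,\Gamma^*(z)\sqrt{\alpha(\Lambda-\alpha)}}\sum_{m\in\mathbb Z}\omega_m\varphi_W(m-\mu).\]
By \eqref{eq:frac}, the last sum is $w\rho^*/(1-\alpha)$. Under the hypotheses of Theorem \ref{thm:alpha}(ii) we have $Y\ll\sqrt{\log L}$, and that result follows from \eqref{eq:term}.

For $\alpha=\frac12$, the sum is $(1+1/z)\Theta$ by Poisson summation. The mean of $|y|^3$ under the weights $\varphi_W(m-\mu)$ is $O(1+W^{-3/2})$. Also $W^{-3/2}\mu^{-1/2}\ll(\log L)^3/\mu^2$ and $L^{-1/2}\ll\mu^{-1/2}$. This proves Theorem \ref{thm:mid}(ii).

\section{Proof of Theorem \ref{thm:top}}

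If $p>\sqrt x$, then $B=1$ and the condition $P^+(A)\le p$ is automatic. This gives the first assertion. Let $x^{2/5}<p\le\sqrt x$, and write $J'=J(1)$. Only $m=0$ and $m=1$ occur in \eqref{eq:strip}, and $t<p$. Hence
\begin{equation}\label{eq:top}
\Ma=\#\{A\le X:P^+(A)\le p,\ \Omega(A)\le J\}+\sum_{\substack{A\le t\\J\le\Omega(A)\le J'}}\big(\pi(X/A)-\pi(p)+1\big).
\end{equation}
This is the stated identity when $J=0$ and $t<2$.

In the other cases, let $\Sigma$ be the sum over $A$ in the theorem, and put $\lambda=\log_2(16t)$. Then $\Sigma_0+\Sigma\gg\lambda^{J'}$. For large $t$ this comes from the $A\le t/2$ with $\Omega(A)=J'$, and for bounded $t$ from $\Sigma_0$ or from $A=1$.

By the prime number theorem, the term of \eqref{eq:top} indexed by $A$ is
\[\frac X{\log X}\Big(\frac1A-\frac1t+O\Big(\frac{\log2A}{A\log x}\Big)\Big).\]
The $O$-terms sum to $O(\lambda^{J'-1}\log(16t)/\log x)=O(\lambda^{J'}/L)$, which is acceptable.

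The first term of \eqref{eq:top} is $1$ if $J=0$, and $1+\pi(p)$ if $J=1$. Both agree with $\Sigma_0X/\log X$ within the allowed error. If $J\ge2$, apply Landau's theorem and remove the integers $A'q$ with $q>p$, $A'<t$ and $\Omega(A')<J$. The first term is then
\[\frac X{\log X}\big(\Sigma_0+O(L^{J-2}+\lambda^{J-1})\big).\]
Since $J'\ge2J$, we have $\lambda^{J-1}\le L^{-(J-1)/2}(L^{J-1}+\lambda^{J'})$. This completes the proof.

\section{Proof of Corollary \ref{cor:range}}

Here $L^{1/4}\le\ell\le L$ and $z_0=\sqrt{L/\ell}$, and Theorem \ref{thm:mid}(ii) applies. The saddle point equation forces $\sigma\ll\sqrt L\,e^{-\ell}$. Hence $E(\sigma)=\ell-\log z-\gamma+O(L^{-2})$.

Write $z=z_0e^\delta$, so that $E(\sigma)=\ell e^{-2\delta}$ and $\delta=o(1)$. With $\Delta=\log z_0+\gamma$, we get
\begin{equation}\label{eq:delta}
\ell(1-e^{-2\delta})=\Delta+\delta+O(L^{-2}),\qquad\text{and so}\qquad\delta\sim\frac\Delta{2\ell}.
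\end{equation}
We have $\Theta\sim1$, $\Lambda\sim\ell$, $\sigma v=z+o(1)$ and $\mu=z_0\ell e^{-\delta}$. In \eqref{eq:MPS}, write $\Gamma(z_0)$ in terms of $\Gamma^*(z_0)\sim\Gamma^*(z)$. The logarithm of the ratio of its two sides is then
\[z_0\big(e^\delta-1+2\ell(e^{-\delta}-1)+\Delta\big)+o(1).\]
By \eqref{eq:delta}, this equals
\[z_0\big(e^\delta-1-\delta-\ell(1-e^{-\delta})^2\big)+o(1)=-(1+o(1))\frac{z_0\Delta^2}{4\ell}+o(1).\]
If $R\asymp1$, then $\Delta\sim\frac13\log L$ and $z_0/\ell\sim R^{-3/2}(\log L)^{-2}$, so the last expression is $-R^{-3/2}/36+o(1)$. In general it is $O(R^{-3/2})+o(1)$, which settles the case $R\to\infty$.

\section{Concluding Remarks}

For $\alpha\le\frac12$ and $\sqrt{x/2}<p\le\sqrt x$, Theorem \ref{thm:top} expresses $\Ma$ exactly through the number of primes in $[p,x/p]$. Huxley's theorem \cite{Hu} turns this into $\Ma\sim(x/p-p)/\log p$ once $x/p-p\ge p^{7/12+\epsilon}$. Any further progress in this window is precisely a question about primes in short intervals.

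Our estimates are not uniform as $\alpha$ tends to $0$ or $1$, where $\Ma$ degenerates into a count of rough or of smooth numbers. We have not considered prime factors counted without multiplicity, which are treated in \cite{R2} for $\epsilon\le\beta\le1-\epsilon$. Nor do we claim that the error terms for large primes are best possible.

\begin{thebibliography}{99}

\bibitem{Al} K. Alladi, \emph{The distribution of $\nu(n)$ in the sieve of Eratosthenes}, Quart. J. Math. Oxford (2) \textbf{33} (1982), 129--148.

\bibitem{BDN} M. Balazard, H. Delange and J.-L. Nicolas, \emph{Sur le nombre de facteurs premiers des entiers}, C. R. Acad. Sci. Paris S\'er. I \textbf{306} (1988), 511--514.

\bibitem{DDO} J.-M. De Koninck, N. Doyon and V. Ouellet, \emph{The limit distribution of the middle prime factors of an integer}, Integers \textbf{19} (2019), A56.

\bibitem{DL} J.-M. De Koninck and F. Luca, \emph{On the middle prime factor of an integer}, J. Integer Seq. \textbf{16} (2013), Article 13.5.5.

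\bibitem{DO} N. Doyon and V. Ouellet, \emph{On the sum of the reciprocals of the middle prime factor counting multiplicity}, Ann. Univ. Sci. Budapest. Sect. Comput. \textbf{47} (2018), 249--259.

\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On the number of prime factors of an integer}, Duke Math. J. \textbf{56} (1988), 471--501.

\bibitem{Hu} M. N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. \textbf{15} (1972), 164--170.

\bibitem{Li} J. D. Lichtman, \emph{Mertens' prime product formula, dissected}, Integers \textbf{21A} (2021), A17.

\bibitem{MPS} N. McNew, P. Pollack and A. Singha Roy, \emph{The distribution of intermediate prime factors}, arXiv:2305.01117.

\bibitem{R2} J. Rotg\'e, \emph{\'Etude statistique du facteur premier m\'edian, 2: lois locales}, arXiv:2501.15951.

\bibitem{R4} J. Rotg\'e, \emph{\'Etude statistique du facteur premier m\'edian, 4: somme des inverses}, arXiv:2507.02739.

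\bibitem{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Graduate Studies in Mathematics 163, Amer. Math. Soc., 2015.

\bibitem{vdW} B. L. van der Waerden, \emph{On the method of saddle points}, Appl. Sci. Res. B \textbf{2} (1951), 33--45.

\end{thebibliography}

\end{document}
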